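\documentclass[11pt, letterpaper]{amsart}
\usepackage{amssymb, amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\DD}{\mathbb D}
\newcommand{\prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\hg}{\hat g}
\newcommand{\tg}{\tilde g}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\step}[1]{\vspace{2mm}\noindent\underline{\textit{#1}}}

\title[Feller property and quasi-isometries]{On the Feller property and quasi-isometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Feller property of a Riemannian manifold is not invariant under quasi-isometries. Every noncompact manifold of dimension at least three, and every surface of infinite genus, carries two complete metrics of finite volume of which exactly one is Feller, although their ratio is arbitrarily close to one and tends to one at infinity. In dimension at least three, the Brownian motion of the other metric is even uniformly ergodic. On surfaces of finite genus, a Wiener test shows that the Feller property is invariant. These results determine all manifolds on which invariance holds. We also show that Hsu's integral condition on the Ricci curvature is the threshold at which invariance is lost.
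\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}\label{sec: intro}

Let $(M,g)$ be a connected Riemannian manifold of dimension $n$ and let $(P_t)_{t\geq 0}$ be its minimal heat semigroup. The metric $g$ is called \emph{Feller} if every $P_t$ preserves the space $C_0(M)$ of continuous functions vanishing at infinity. In probabilistic terms, Brownian motion cannot come in from infinity in bounded time. Another metric $\tg$ on $M$ is \emph{quasi-isometric} to $g$ if, for some constant $\Lambda$,
\begin{equation}\label{eq: QI}
 \Lambda^{-1} g \leq \tg \leq \Lambda\, g. \tag{QI}
\end{equation}
We ask whether $\tg$ must be Feller when $g$ is.

The corresponding question has long been settled for the other classical properties of heat flow at infinity. Parabolicity is characterized by capacities, hence it is invariant under \eqref{eq: QI}; see \cite{Grigoryan}. Lyons proved that the Liouville property \cite{Lyons-87} and stochastic completeness \cite{Lyons-91} are not invariant. The study of the Feller property goes back to Azencott \cite{Azencott}. It holds on complete manifolds with Ricci curvature bounded below, by results of Yau \cite{Yau} and Dodziuk \cite{Dodziuk}. Hsu \cite{Hsu} relaxed this to $\Ric\geq -\kappa^2$, where $\kappa$ is a nondecreasing function of the distance from a fixed point and $\int^\infty dr/\kappa(r)=\infty$. Davies \cite{Davies} gave conditions based on heat kernel bounds. Pigola and Setti \cite{Pigola-Setti} developed a theory of the Feller property parallel to those of parabolicity and stochastic completeness, and graphs are treated in \cite{Wojciechowski}. The exact criterion in \cite{Pigola-Setti} for rotationally symmetric metrics is unchanged by rotationally symmetric quasi-isometries. As far as we know, the general question has remained open.

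The following example shows what can go wrong. On $\R^2\times S^1$, with polar coordinates $(r,\alpha)$ in the $(x,y)$-plane, take
\begin{equation}\label{eq: example}
 g = dr^2 + r^2 d\alpha^2 + e^{-(x^2-y^2)^2}\,d\theta^2.
\end{equation}
The planar part of Brownian motion descends the potential $(x^2-y^2)^2/2$. Along the $x$-axis its drift is $-2x^3$, which is strong enough to bring a path in from infinity. But the axis is a ridge. Noise pushes the path into one of the valleys $y=\pm x$, where the drift vanishes, and $g$ is Feller. Now replace $r^2d\alpha^2$ by $4r^2d\alpha^2$ outside the unit disc. The ridge becomes wide enough for the path to stay on it, and the new metric is not Feller. Both claims are proved in Lemma \ref{lem: ridge}. This example uses a special topology, a sizeable distortion and rapidly growing curvature. We will determine to what extent each of them is needed.

A second motivation comes from ergodic theory. Poincar\'e, logarithmic Sobolev and Nash inequalities describe different modes of convergence to equilibrium, and all of them survive \eqref{eq: QI}. One may ask whether uniform ergodicity, that is, convergence in total variation uniformly in the starting point, has a description of the same kind. On a noncompact manifold it is the extreme opposite of the Feller property, since it requires Brownian motion to come in quickly from every distant point.

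\vspace{0.2cm}

{\bf Our work:} Let $M$ be noncompact, and either of dimension at least three or a surface of infinite genus. Theorem \ref{thm: instability} gives two complete metrics on $M$, as close to each other as we wish, of which only the first is Feller. In dimension at least three the second is uniformly ergodic. Theorem \ref{thm: surfaces} proves invariance on surfaces of finite genus, so the question is answered for every manifold (Corollary \ref{cor: classification}). Theorem \ref{thm: curvature} shows that Hsu's condition makes the whole quasi-isometry class Feller, and that invariance can fail as soon as his integral converges.

\vspace{0.2cm}

Several ideas below come from earlier work. That bounded changes of conductances can send a random walk to a different part of a graph underlies the examples of Lyons and of Benjamini \cite{Benjamini}. Ding and Peres \cite{Ding-Peres} used it to steer a walk into a slow region and so change the mixing time of a finite graph; see also \cite{Hermon-Peres}. Our construction steers in the same spirit. The additional difficulty is that the Feller property concerns every distant starting point, on a manifold whose topology is prescribed. The Wiener test in Theorem \ref{thm: surfaces} is a planar form of the criterion of Dal Maso and Mosco \cite{DalMaso-Mosco}, which extends \cite{LSW}. We include a short proof of the form that we use.

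Section \ref{sec: main results} contains the definitions and statements. The two metrics of Theorem \ref{thm: instability} are built in Section \ref{sec: construction}. Surfaces of finite genus and curvature bounds are treated in Section \ref{sec: invariance}.

\section{Main results}\label{sec: main results}

\subsection{Notation and definitions}

The manifold $M$ is smooth, connected and without boundary. Metrics are smooth, and they are assumed complete only when this is stated. The volume measure is $\mu$. Brownian motion $X$ is the diffusion generated by $\Delta_g$, up to its lifetime. We write $\tau_A$ for its entrance time into a set $A$ and $\sigma_A$ for its exit time from $A$.

For a compact set $K$ with nonempty interior, put
\[
 h_K(x) := \E_x[e^{-\tau_K}].
\]
This function is positive and solves $\Delta h_K = h_K$ outside $K$. We use Azencott's criterion \cite{Azencott}, \cite[Theorem 3.2]{Pigola-Setti}: for any such $K$,
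\begin{equation}\label{eq: Azencott}
 g \text{ is Feller} \quad\Longleftrightarrow\quad h_K(x)\rightarrow 0 \text{ as } x\rightarrow\infty.
\end{equation}
It is usually stated for smooth $K$, and the general case follows because $h_K$ is monotone in $K$. By the strong Markov property, $h_K(x)\leq \sup_\Gamma h_K$ whenever a compact set $\Gamma$ separates $x$ from $K$.

We call $g$ \emph{uniformly ergodic} if $\mu(M)<\infty$ and the law of $X_t$ converges to $\mu/\mu(M)$ in total variation, uniformly in the starting point.

An \emph{end} is a component, with noncompact closure, of the complement of a compact smooth domain. A surface has \emph{finite genus} if all components of the complement of some compact domain are planar. A surface of infinite genus, orientable or not, contains compact orientable subsurfaces of every genus with one boundary circle.

\subsection{Failure of invariance}

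Our first result holds under the assumption
\begin{equation}\label{H1}\tag{H1}
 n\geq 3, \quad\text{or}\quad n=2 \text{ and } M \text{ has infinite genus}.
\end{equation}
For its last part we need
\begin{equation}\label{H2}\tag{H2}
 n\geq 3, \quad\text{or}\quad n=2 \text{ and every end of } M \text{ has infinite genus}.
\end{equation}

\begin{thm}\label{thm: instability}
 Let $M$ be a noncompact manifold satisfying \eqref{H1}, and let $\varepsilon>0$. There are complete metrics $g_0$ and $g_1$ on $M$, of finite volume, with the following properties.
 \begin{enumerate}
  \item[(i)] $g_0\leq g_1\leq (1+\varepsilon)g_0$, and $|g_1-g_0|_{g_0}\rightarrow 0$ at infinity.
  \item[(ii)] $g_0$ is Feller and $g_1$ is not.
  \item[(iii)] If \eqref{H2} holds, then $g_1$ is uniformly ergodic.
 \end{enumerate}
\end{thm}

\begin{rem}\label{rem: parabolic}
 A complete manifold of finite volume is parabolic, hence stochastically complete \cite{Grigoryan}. So neither Brownian motion explodes, and the instability is different from the one in \cite{Lyons-91}. By (iii), uniform ergodicity cannot be characterized by any functional inequality that is stable under \eqref{eq: QI}, even for metrics on $\R^3$.
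\end{rem}

\subsection{Surfaces of finite genus}

Write $\DD_r=\{z\in\mathbb C:|z|<r\}$ and $\DD=\DD_1$.

\begin{defn}
 A \emph{boundary chart} of a surface $(M,g)$ is a conformal diffeomorphism $z$ from an open subset of $M$ onto an open set $\Omega\subset\DD$ with $0\in\partial\Omega$, such that $x_j\rightarrow\infty$ in $M$ whenever $z(x_j)$ converges to a point of $\DD\setminus\Omega$.
\end{defn}

In a boundary chart, write $g=m(z)|dz|^2$. For $0<r<R\leq 1$, define
\[
 \gamma(r,R) := \inf_v \left(\int_{\DD_R}|\nabla v|^2 + \int_{\Omega\cap\DD_r} m v^2\right), \qquad \gamma(r):=\gamma(r,1).
\]
The integrals are Euclidean, and $v$ ranges over the continuous functions in $H^1(\DD_R)$ which equal $1$ near $\partial\DD_R$ and vanish near $\overline{\DD_r}\setminus\Omega$.

\begin{thm}\label{thm: surfaces}
 Let $(M,g)$ be a surface.
 \begin{enumerate}
  \item[(i)] In a boundary chart, $h_K(x)\rightarrow 0$ as $z(x)\rightarrow 0$ if and only if
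  \begin{equation}\label{eq: W}\tag{W}
   \int_0^{1/2}\gamma(r)\,\frac{dr}{r}=\infty.
  \end{equation}
  \item[(ii)] Suppose that $M$ has finite genus. Then $g$ is Feller if and only if \eqref{eq: W} holds in every boundary chart. In that case every metric quasi-isometric to $g$ is Feller.
 \end{enumerate}
\end{thm}

Compact manifolds and intervals are always Feller. The two theorems therefore give a classification.

\begin{cor}\label{cor: classification}
 The Feller property is invariant under quasi-isometric changes of metric on $M$ if and only if $M$ is compact, one-dimensional, or a surface of finite genus.
\end{cor}

\subsection{The curvature threshold}

Let $\kappa:[0,\infty)\rightarrow[1,\infty)$ be nondecreasing. Consider complete metrics $g$ such that, for some $o\in M$,
\begin{equation}\label{H3}\tag{H3}
 \Ric_g(x)\geq -\kappa(d(o,x))^2 \quad\text{for all } x\in M.
\end{equation}

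\begin{thm}\label{thm: curvature}~
 \begin{enumerate}
  \item[(i)] Suppose that $\int_1^\infty dr/\kappa(r)=\infty$. If $g$ is complete and satisfies \eqref{H3}, then every metric quasi-isometric to $g$ is Feller.
  \item[(ii)] Suppose that $\int_1^\infty dr/\kappa(r)<\infty$ and that $\kappa(r)/r$ is nondecreasing on $[1,\infty)$. For every $n\geq 3$, there is a complete Feller metric on $\R^2\times\mathbb T^{n-2}$ which satisfies \eqref{H3} and is quasi-isometric to a metric that is not Feller.
 \end{enumerate}
\end{thm}

\begin{rem}
 In particular, in each dimension $n\geq 3$, a bound $\Ric\geq -C(1+d(o,\cdot))^{s}$ guarantees invariance exactly when $s\leq 2$.
\end{rem}

\section{Construction of the two metrics}\label{sec: construction}

We begin with an informal description. On its way in from infinity, Brownian motion will have to pass through infinitely many \emph{gates}. Each gate contains a trap, in which a path loses a time of order one. The trap lies at the end of a long passage from which the path can escape inward at every point. Lengthening the passage by a factor close to one therefore makes a visit to the trap far less likely. The probabilities of the visits will have an infinite sum for $g_0$ and a finite sum for $g_1$. The rest of the manifold is made so thin that it costs little time, and narrow necks with a strong inward drift provide completeness.

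The constant $\beta=\beta(n)>0$ in the next definition is fixed in the proof of Lemma \ref{lem: gates}.

\begin{defn}\label{def: gate}
 A \emph{gate} is a compact connected $n$-manifold $W$, whose boundary components are divided into two nonempty parts $\partial_-W$ and $\partial_+W$, together with:
 \begin{itemize}
  \item metrics $\hg_0$ and $\hg_1$ of the form $\hg_i|_{\partial W}+dt^2$ on a common collar of $\partial W$; the width of the collar of $\partial_-W$ is denoted by $\ell$;
  \item a closed ball $B$, disjoint from the collar, on which both metrics equal the Euclidean metric, and a concentric closed ball $D$ of at most half its radius;
  \item a closed hypersurface $\Gamma$ in the interior which separates $\partial_+W$ from $B\cup\partial_-W$.
 \end{itemize}
 Let $a_i$ and $b_i$ be the $\hg_i$-harmonic measures of $\partial D$ and $\partial_-W$ in $W\setminus D$. The gate has \emph{type} $(p,q)\in(0,1]^2$ if
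 \begin{equation}\label{eq: type}
  \frac{a_0}{a_0+b_0}\geq p \ \text{ and }\ \frac{a_1}{a_1+b_1}\leq q \ \text{ on }\Gamma, \qquad b_1\geq\beta \ \text{ on }\partial B.
 \end{equation}
 It has \emph{distortion} $\varepsilon$ if $\hg_0\leq\hg_1\leq(1+\varepsilon)\hg_0$.
\end{defn}

\begin{lem}\label{lem: gates}
 Let $\varepsilon>0$ and $\delta\in(0,1)$.
 \begin{enumerate}
  \item[(i)] Let $n\geq 3$ and let $\Sigma$ be a closed connected $(n-1)$-manifold. Then $\Sigma\times[0,1]$ carries a gate of distortion $\varepsilon$, with $\partial_-W=\Sigma\times\{0\}$, whose type satisfies $q\leq\delta p$.
  \item[(ii)] Let $n=2$. There are an integer $k$ and a type $(p,q)$, with $q\leq\delta p$, such that the sphere with $k+1$ holes carries gates of this type, of distortion $\varepsilon$, and with $\ell$ arbitrarily large. Here $\partial_-W$ consists of $k$ circles, the two metrics agree near $\partial W$, and every boundary circle has length $2\pi$. Such gates also exist with $k=1$ and type $(1/3,1)$.
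 \end{enumerate}
\end{lem}

\begin{proof}
 Put $\lambda=(1+\varepsilon)^{1/4}$. There is a diffeomorphism $[0,L]\rightarrow[0,\lambda L]$ whose derivative lies in $[1,\lambda^2]$ and equals $1$ near the endpoints. So lengthening a product tube by the factor $\lambda$ has distortion $\varepsilon$.

 (i) Fix a closed half-ball $H$, whose boundary consists of a flat face and a hemisphere $F$. Give it a metric which is a product near each of the two faces and which contains Euclidean balls $D\subset B$ as in Definition \ref{def: gate}. Let $\beta>0$ be the minimum over $\partial B$ of the probability of leaving $H\setminus D$ through the flat face. These choices depend only on $n$.

 Embed $H$ in $W=\Sigma\times[0,1]$ with its flat face in $\partial_-W$. Extend the metric to $W$, as a product near $\partial W$ and near $F$, and take $\Gamma$ parallel and close to $\partial_+W$. Now cut $W$ along $F$ and insert the tube $F\times[0,L]$. This does not change the diffeomorphism type. The side $\partial F\times[0,L]$ of the tube becomes part of $\partial_-W$.

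 Let $a^L$ and $b^L$ be the resulting harmonic measures, and put $\alpha(L)=\max_\Gamma a^L>0$. We have $b^L\geq\beta$ on $\partial B$. The metric on $W\setminus H$ does not depend on $L$. Hence $b^L\geq c$ on $\Gamma$, and Harnack's inequality gives $a^L\geq c\,\alpha(L)$ on $\Gamma$, with $c>0$ independent of $L$. Therefore
 \[
  c\,\alpha(L)\leq \frac{a^L}{a^L+b^L}\leq \frac{\alpha(L)}{c} \quad\text{on }\Gamma.
 \]
 A path from $\Gamma$ to $D$ has to go from the middle of the tube to one of its ends without touching the side. For this, either its component in $F$ avoids $\partial F$ for time $L$, or its axial component moves by $L/2$ within time $L$. Both events have exponentially small probability, so $\alpha(L)$ decays exponentially.

 If $\alpha(\lambda L)\geq\delta c^2\alpha(L)$ held for all $L\geq 1$, we would get $\alpha(\lambda^j)\geq(\delta c^2)^j\alpha(1)$ for all $j$, which contradicts this decay. Choose $L$ with $\alpha(\lambda L)<\delta c^2\alpha(L)$, and let $\hg_0$ and $\hg_1$ have tubes of length $L$ and $\lambda L$.

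 (ii) Set $\beta=1/4$. Fix a pair of pants with a metric which is a product near its three boundary circles, each of length $2\pi$, and take copies $Y_1,\dots,Y_k$. Using cylinders $S^1\times[0,L]$, assemble $W$ as follows.
 \begin{itemize}
  \item Join $Y_j$ to $Y_{j+1}$ by a cylinder, for $1\leq j<k$.
  \item Attach a cylinder to each $Y_j$. Their free ends form $\partial_-W$, so that $\ell=L$.
  \item Attach one more cylinder to $Y_1$, along a circle $\Gamma$. Its free end is $\partial_+W$.
  \item Close the remaining circle of $Y_k$ by a fixed cap containing a Euclidean unit disc $B$. Let $D$ have radius $e^{-L}$, so that $B\setminus D$ is conformally another such cylinder.
 \end{itemize}
 This defines $\hg_0$. To obtain $\hg_1$, lengthen the $k-1$ joining cylinders by the factor $\lambda$. Write $\lambda_0=1$ and $\lambda_1=\lambda$.

 Fix $k$, let $L\rightarrow\infty$, and let $w$ be one of $a_i,b_i$. Comparing with a function that is affine along the cylinders and locally constant elsewhere, we see that $w$ has Dirichlet integral $O(1/L)$. By interior estimates, its oscillation on each $Y_j$ tends to zero; here the part of the cap outside $B$ is counted with $Y_k$. The flux of $w$ along a cylinder is $2\pi$ times the difference of its means over the two end circles, divided by the length. The fluxes into each $Y_j$ add up to zero. Hence the values of $w$ on the $Y_j$ converge to the unique solution of Kirchhoff's equations for the corresponding network. In this network the joining edges have resistance $\lambda_i$ and all other edges have resistance $1$.

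 Denote the limits by $a_i(j)$ and $b_i(j)$. Each of the vertices $1,\dots,k$ has three edges of conductance at most $1$, so $b_i(j)\geq 1/3$ and $1/3\leq a_i(k)\leq 1$. For $k=1$ we have $a_i(1)=b_i(1)=1/3$, which gives the last assertion of (ii). For $k\geq 2$,
 \[
  a_i(2)=(1+2\lambda_i)a_i(1), \qquad a_i(j+1)=(2+\lambda_i)a_i(j)-a_i(j-1) \quad (1<j<k).
 \]
 Let $\zeta_i>1$ solve $\zeta_i+\zeta_i^{-1}=2+\lambda_i$. Since $a_i(2)>a_i(1)>0$, the recursion shows that $a_i(k)/a_i(1)$ is comparable to $\zeta_i^k$, with constants independent of $k$. So $a_i(1)/(a_i(1)+b_i(1))$ is comparable to $\zeta_i^{-k}$. As $\zeta_1>\zeta_0$, it suffices to fix a large $k$ and then take any large $L$.
\end{proof}

A \emph{cell} $Q$ is obtained from a gate $W$ by attaching along $\partial_+W$ a compact connected manifold which has some further boundary $\partial_+Q\neq\emptyset$, and extending $\hg_0$ and $\hg_1$ smoothly. The next lemma shrinks a cell, turns $D$ into a trap, and provides a Lyapunov function for the second metric. Differential inequalities are understood weakly. They persist across a hypersurface if the function is continuous there and its derivative in the direction of crossing does not jump upward.

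\begin{lem}\label{lem: cell}
 There are constants $c_1,C_1>0$, depending only on $n$, with the following property. Let $J>0$ and let $Q$ be a cell whose gate has type $(p,q)$. If $n=2$, assume that $\ell\geq 2/(\beta J)$. For every small $\eta>0$ there is a smooth function $\rho\geq 1$, equal to $1$ outside $D$, such that the metrics $g_i=\eta^2\rho^2\hg_i$ satisfy the following.
 \begin{enumerate}
  \item[(a)] For both metrics, $\E_x[e^{-\sigma_B}]\leq 1-c_1$ for all $x\in\partial D$.
  \item[(b)] There is a Lipschitz function $u:Q\rightarrow[0,C_1]$, smooth near $\partial Q$, with $\Delta_{g_1}u\leq -1$. On $\partial_-W$ it vanishes and $\eta^{n-1}|\nabla u|_{g_1}\leq J$. On $\partial_+Q$ it equals a constant which is at most $C_1q$, and its outward normal derivative is strictly positive.
 \end{enumerate}
\end{lem}

\begin{proof}
 In this proof $C$ depends only on $n$. Let $r$ be the radius of $D$. Let $e$ be the radial harmonic function on $B\setminus D$ which equals $0$ on $\partial D$ and $1$ on $\partial B$. Its Euclidean energy is $|S^{n-1}|r^{n-1}e'(r)\leq Cr^{n-2}$. Put $\rho=1+A\chi(|x|/r)$, where $0\leq\chi\leq1$ is a fixed cutoff which equals $1$ on $[0,1/2]$ and is supported in $[0,1)$. For small $\eta$ we can choose $A\geq 0$ so that
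 \begin{equation}\label{eq: calibrate}
  \eta^2\int_0^r\rho^n t^{n-1}dt=r^{n-1}e'(r).
 \end{equation}
 Then $\eta^2r^2(1+A)^n\leq C$. Let $T$ be the radial solution of $\Delta_{g_i}T=-1$ in $D$ with $T=0$ on $\partial D$. It satisfies
 \[
  -T'(s)=\eta^2\rho(s)^{2-n}s^{1-n}\int_0^s\rho^nt^{n-1}dt\leq\eta^2(1+A)^n s.
 \]
 Hence $0\leq T\leq C$, and $T'(r)=-e'(r)$ by \eqref{eq: calibrate}.

 Let $\Theta$ be the time spent in $D$ before $\sigma_B$. The function equal to $1+T$ on $D$ and to $1-e$ on $B\setminus D$ is $C^1$, vanishes on $\partial B$, and has Laplacian $-\mathbf 1_D$. So it equals $\E_x[\Theta]$. For $x\in\partial D$ we get $\E_x[\Theta]=1$, and the Markov property gives $\E_x[\Theta^2]\leq 2\sup_y\E_y[\Theta]\leq C$. By the Paley--Zygmund inequality, $\prob_x(\Theta\geq 1/2)\geq 1/(4C)$. This proves (a).

 For (b) we treat $D$ and its complement separately. Define
 \[
  \omega=a_1+q(1-a_1-b_1) \ \text{ on } W\setminus D, \qquad \omega=q \ \text{ on } Q\setminus W.
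 \]
 By \eqref{eq: type}, $\omega\leq q$ on $\Gamma$, hence also between $\Gamma$ and $\partial_+W$. So $\omega$ is superharmonic across $\partial_+W$. On $B\setminus D$ the maximum principle gives $1-\omega\geq b_1\geq\beta e$. The radial derivative of $\omega/\beta$ on $\partial D$ is therefore at most $-e'(r)=T'(r)$. Put $u_1=\omega/\beta$ outside $D$ and $u_1=1/\beta+T$ on $D$. Then $\Delta_{g_1}u_1\leq-\mathbf 1_D$. On the collar of $\partial_-W$ we have $0\leq\omega\leq t/\ell$, again by the maximum principle. Thus, for small $\eta$,
 \[
  \eta^{n-1}|\nabla u_1|_{g_1}\leq\frac{\eta^{n-2}}{\beta\ell}\leq\frac J2 \quad\text{on }\partial_-W.
 \]

 Next solve $\Delta_{\hg_1}w=-1$ in $Q\setminus D$, with $w=0$ on $\partial_-W$ and $w=N$ on $\partial D\cup\partial_+Q$. By Hopf's lemma, if the constant $N$ is large, the outward normal derivative of $w$ is strictly positive on $\partial D\cup\partial_+Q$. Extend $w$ by $N$ to $D$ and put $u_2=\eta^2w$. Then $\Delta_{g_1}u_2\leq-\mathbf 1_{Q\setminus D}$. Since $w$ does not depend on $\eta$, for small $\eta$ we have $0\leq u_2\leq q$, and $\eta^{n-1}|\nabla u_2|_{g_1}\leq J/2$ on $\partial_-W$. The function $u=u_1+u_2$ has the required properties.
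\end{proof}

Cells will be joined by necks with metrics $dt^2+f(t)^2\hg_i|_{\partial_-W}$. For a function $\phi$ of $t$, both Laplacians are given by $f^{1-n}(f^{n-1}\phi')'$.

\begin{lem}\label{lem: neck}
 Let $\eta'>0$ and $\delta\in(0,1)$. There is $J>0$ with the following property. For every small $\eta>0$ there are $l>1$ and smooth functions $f>0$ and $\phi$ on $[0,l]$ such that $f=\eta'$ near $0$, $f=\eta$ near $l$, and
 \[
  f^{1-n}(f^{n-1}\phi')'=-1,\quad \phi(0)=0,\quad 0\leq\phi\leq\delta,\quad \phi'(0)\leq\delta,\quad \phi'(l)=J\eta^{1-n}.
 \]
\end{lem}

\begin{proof}
 We construct $S=f^{n-1}$. On $[0,1]$ let $S$ be smooth, positive, nonincreasing, and constant near both endpoints, with $S(0)=(\eta')^{n-1}$. We also require $S'/S=-8/\delta$ on $[\delta/16,1-\delta/16]$. Then $\int_t^1S\leq\delta S(t)/4$ for all $t$. Put $J=\delta S(1)/4$. If $\eta^{n-1}<S(1)$, continue $S$ smoothly and monotonically over $[1,l]$ so that it equals $\eta^{n-1}$ near $l$. Define $\phi$ by $\phi(0)=0$ and
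 \[
  \phi'(t)=\frac1{S(t)}\left(J+\int_t^lS\right).
 \]
 On $[0,1]$ we have $0<\phi'\leq\delta/2+(l-1)$, and on $[1,l]$ we have $0<\phi'\leq J\eta^{1-n}+(l-1)$. It remains to take $l$ close to $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: instability}]
 We argue in four steps.

 \step{Step 1: Placing the gates.}
 Every compact subset of $M$ lies in the interior of a compact connected smooth domain whose complement consists of ends with connected boundary. Indeed, start from any compact connected smooth domain containing the set in its interior, and add the relatively compact components of its complement. If an end has two boundary components, add a tubular neighborhood of an arc joining them inside the end. The end stays connected and has one boundary component fewer.

 We choose an exhaustion $M_1\subset M_2\subset\cdots$ by such domains inductively. Given $M_j$, let $E$ be one of the finitely many components of $M\setminus M_j$. Call $E$ \emph{good} if $n\geq3$ or if $E$ has infinite genus. For good $E$, take gates from Lemma \ref{lem: gates} with distortion $\varepsilon/j$ and $q\leq2^{-j}p$, using $\Sigma=\partial E$ if $n\geq 3$. For other $E$, take the annular gates of type $(1/3,1)$. In both cases place $\lceil1/p\rceil$ disjoint copies of the gate in $E$, in series, with $\partial_-W$ facing $M_j$. We call this the \emph{chain} of $E$.

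 If $n\geq3$, the chain fits in a collar of $\partial E$. If $n=2$, glue a sphere with $k+1$ holes to the $k$ circles of $\partial_-W$, so as to get an orientable surface of genus $k-1$ with two boundary circles. Copies of it in series again form an orientable surface with two boundary circles. Such a surface is found in $\overline E$, with $\partial E$ as one of its circles, by joining a collar of $\partial E$ with a band to a subsurface of the required genus.

 Finally choose $M_{j+1}$ so large that it contains these chains in its interior. Each gate in the chain of $E$ separates $M_j$ from $E\setminus M_{j+1}$. Summing over the gates of that chain,
 \begin{equation}\label{eq: sums}
  \sum p\geq1, \qquad\text{and}\qquad \sum q\leq2^{1-j} \ \text{ if } E \text{ is good}.
 \end{equation}

 Extend $\hg_0$ from the gates to $M$, as a product near their boundaries. Extend $\hg_1-\hg_0$ by cutting it off in these product neighborhoods, which does not increase the distortion. Cutting $M$ along all the hypersurfaces $\partial_-W$ leaves a compact piece $K=Q_0$ containing $M_1$, and one cell for each gate. These pieces form a locally finite tree with root $Q_0$. Number the cells $Q_1,Q_2,\dots$ so that parents precede their children. When $n=2$, the parameter $\ell$ of each gate is still free, because changing it does not affect the metrics outside that gate.

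 \step{Step 2: The metrics and a Lyapunov function.}
 On $K$ put $g_i=\hg_i$, $\eta_0=1$ and $U=0$. Suppose that $g_0$, $g_1$ and $U$ have been defined on the pieces preceding $Q_\nu$. Let $W$ be the gate of $Q_\nu$ and let $\eta'$ be the scale of its parent. On the copy of $\partial_-W$ in the boundary of the parent, $U$ equals a constant $U'$. Choose $\delta\in(0,2^{-\nu}]$. If the parent is not $K$, we also require $\delta$ to be smaller than the outward normal derivative of $U$ there, which is possible by Lemma \ref{lem: cell}(b).

 Lemma \ref{lem: neck} gives a number $J$. If $n=2$, fix $\ell\geq2/(\beta J)$. Then choose the scale $\eta_\nu$ small enough for Lemmas \ref{lem: cell} and \ref{lem: neck}. Give $Q_\nu$ the metrics of Lemma \ref{lem: cell}, and insert the neck $\partial_-W\times[0,l]$ between $Q_\nu$ and its parent. Set
 \[
  U=U'+\phi(t) \ \text{ on the neck}, \qquad U=U'+\phi(l)+u \ \text{ on } Q_\nu.
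 \]

 Inserting necks does not change the diffeomorphism type, and all metrics are products near the junctions. We obtain smooth metrics $g_0$ and $g_1$ on $M$ which satisfy (i). They are complete, since a divergent path crosses infinitely many necks, each of length at least one.

 The function $U$ is nonnegative and locally Lipschitz. At the start of a neck whose parent is not $K$, its derivative in the direction away from $K$ passes from at least $\delta$ to at most $\delta$. At the end of every neck it passes from $J\eta_\nu^{1-n}$ to at most that value. Hence
 \begin{equation}\label{eq: Lyapunov}
  \Delta_{g_1}U\leq-1 \quad\text{on } M\setminus K.
 \end{equation}
 Integrate \eqref{eq: Lyapunov} over the first $\nu$ cells and their necks. Apart from $\partial K$, the outward normal derivative of $U$ is positive on the boundary of this region. So its volume is at most the flux of $U$ through $\partial K$, which is a fixed number. Therefore $g_1$ has finite volume, and so has $g_0\leq g_1$.

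 \step{Step 3: $g_0$ is Feller.}
 Let $h=h_K$ for $g_0$, and consider a gate of type $(p,q)$. Put $h_-=\max_{\partial_-W}h$ and $h_+=\max_\Gamma h$. Then $h\leq h_-$ on $W$, and $h\leq h_+$ everywhere beyond $\Gamma$. The strong Markov property at $\sigma_B$ and Lemma \ref{lem: cell}(a) give $h\leq(1-c_1)h_-$ on $\partial D$. On $W\setminus D$ the function $h$ is subharmonic, and $g_0$ is a constant multiple of $\hg_0$. Hence
 \[
  h\leq(1-c_1)h_-\,a_0+h_-\,b_0+h_+(1-a_0-b_0) \quad\text{on } W\setminus D.
 \]
 Evaluating at a point of $\Gamma$ where $h=h_+$ and using \eqref{eq: type}, we get $h_+\leq(1-c_1p)h_-$. By \eqref{eq: sums}, each chain reduces the bound on $h$ by the factor $e^{-c_1}$. Thus $h\leq e^{-c_1j}$ outside $M_{j+1}$, and $g_0$ is Feller by \eqref{eq: Azencott}.

 \step{Step 4: $g_1$ is not Feller.}
 The Brownian motion of $g_1$ does not explode, by Remark \ref{rem: parabolic}. Apply the maximum principle to \eqref{eq: Lyapunov} on relatively compact domains exhausting $M\setminus K$. This gives $\E_x[\tau_K]\leq U(x)$.

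 By \eqref{H1} there are good ends $E_1\supset E_2\supset\cdots$, where $E_j$ is a component of $M\setminus M_j$. Let $x$ lie in a cell or neck belonging to one of their chains. All necks together contribute at most $\sum2^{-\nu}=1$ to $U(x)$. The cell containing $x$ contributes at most $C_1$, and each cell between $K$ and $x$ contributes at most $C_1q$. By \eqref{eq: sums},
 \begin{equation}\label{eq: mean time}
  \E_x[\tau_K]\leq1+3C_1.
 \end{equation}
 Jensen's inequality gives $h_K\geq e^{-1-3C_1}$ along a divergent sequence. So $g_1$ is not Feller, which completes the proof of (ii).

 Under \eqref{H2} all ends are good, and \eqref{eq: mean time} holds for every $x\in M$. With $t_0=2(1+3C_1)$ we get $\prob_x(\tau_K\leq t_0)\geq1/2$. The heat kernel has a positive minimum on $[1,t_0+1]\times K\times K$. By the strong Markov property, the law of $X_{t_0+1}$ dominates a fixed positive multiple of $\mu|_K$, whatever the starting point. Since $\mu$ is finite and invariant, Doeblin's theorem yields (iii).
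\end{proof}

\section{Conditions for invariance}\label{sec: invariance}

\subsection{A Wiener test on surfaces}

Fix a boundary chart. Let $Z$ be planar Brownian motion with generator $\Delta$, and let $T_R$ be its hitting time of $\partial\DD_R$. We say that $Z$ is \emph{marked} at time $s$ if $Z_s\notin\Omega$, or if a Poisson clock running at rate $m(Z_s)\mathbf 1_\Omega(Z_s)$ rings at time $s$. For $0<\varrho\leq r<R\leq1$, start $Z$ uniformly on $\partial\DD_\varrho$. Let $\Pi(\varrho,r,R)$ be the probability that it is marked at a point of $\overline{\DD_r}$ during $[0,T_R]$.

\begin{lem}\label{lem: marks}
 $\Pi(\varrho,r,R)\leq\frac1{2\pi}\gamma(r,R)\log(R/\varrho)$, with equality when $\varrho=r$.
\end{lem}

\begin{proof}
 Let $F_j\subset\DD_R$ be compact smooth neighborhoods decreasing to $F=\overline{\DD_r}\setminus\Omega$. Let $v_j$ minimize the energy defining $\gamma(r,R)$ among functions equal to $0$ on $F_j$ and to $1$ on $\partial\DD_R$. The minimal values $\gamma_j$ decrease to $\gamma(r,R)$.

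 The function $v_j$ solves $\Delta v_j=m\mathbf 1_{\DD_r}v_j$ off $F_j$. It is subharmonic in $\DD_R$ and harmonic outside $\overline{\DD_r}\cup F_j$. By Green's formula, its flux through $\partial\DD_R$ is $\gamma_j$. So its mean $\bar v_j(\varrho)$ over $\partial\DD_\varrho$ is nondecreasing and convex in $\log\varrho$, with slope $\gamma_j/2\pi$ for $\varrho\geq r+o(1)$. It follows that
 \[
  1-\bar v_j(\varrho)\leq\frac{\gamma_j}{2\pi}\log\frac R\varrho, \qquad 1-\bar v_j(r)\geq\frac{\gamma_j}{2\pi}\log\frac R{r+o(1)}.
 \]
 By the Feynman--Kac formula, $v_j$ is the probability that, during $[0,T_R]$, the path avoids $F_j$ and the clock does not ring in $\DD_r$. A compact path which avoids $F$ avoids some $F_j$. Hence $1-\bar v_j(\varrho)\rightarrow\Pi(\varrho,r,R)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: surfaces}]
 Regard $h=h_K$ as a function on $\DD$ which vanishes off $\Omega$, and let $\bar h(r)$ be its mean over $\partial\DD_r$. In the chart, Brownian motion on $M$ is $Z$ with time measured by $\int m(Z_s)\,ds$. If $Z$ leaves $\Omega$ inside $\DD$, the path on $M$ goes to infinity. For small $R$ the preimage of $\overline{\DD_R}$ does not meet $K$, and then
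 \begin{equation}\label{eq: FK}
  h(z)=\E_z\big[h(Z_{T_R});\ \text{no mark during }[0,T_R]\big], \qquad |z|<R.
 \end{equation}
 Put $r_k=\exp(-2^k)$ for $k\geq 1$. Since $\gamma$ is nondecreasing, \eqref{eq: W} is equivalent to $\sum_k2^k\gamma(r_k)=\infty$.

 \step{Step 1: The integral diverges.}
 As $r_{k+1}\leq r_k/3$, the exit distribution of $\DD_{r_k}$ from any point of $\overline{\DD_{r_{k+1}}}$ lies between one half and twice the uniform distribution. Start $Z$ uniformly on $\partial\DD_{r_{k+1}}$, so that $Z_{T_{r_k}}$ is also uniform. For large $k$, \eqref{eq: FK} and the strong Markov property at the first mark in $\overline{\DD_{r_{k+1}}}$ give
 \[
  \bar h(r_k)-\bar h(r_{k+1})=\E\big[h(Z_{T_{r_k}});\ \text{some mark}\big]\geq\tfrac12\Pi(r_{k+1},r_{k+1},r_k)\,\bar h(r_k).
 \]
 Extending test functions by $1$ shows that $\gamma(r_{k+1},r_k)\geq\gamma(r_{k+1})$. Lemma \ref{lem: marks} now yields
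 \[
  \bar h(r_{k+1})\leq\Big(1-\frac{2^k\gamma(r_{k+1})}{4\pi}\Big)\bar h(r_k).
 \]
 Hence $\bar h(r_k)\rightarrow0$. By \eqref{eq: FK}, $h\leq2\bar h(r_k)$ on $\DD_{r_{k+1}}$, so $h(z)\rightarrow0$ as $z\rightarrow0$.

 \step{Step 2: The integral converges.}
 Fix a large $k$ with $\sum_{j\geq k}2^j\gamma(r_j)\leq\pi/2$. Start $Z$ uniformly on $\partial\DD_{r_l}$, where $l>k$. A mark during $[T_{r_{j+1}},T_{r_j}]$ lies in $\overline{\DD_{r_j}}$. By Lemma \ref{lem: marks}, its probability is at most
 \[
  \Pi(r_{j+1},r_j,1)\leq2^j\gamma(r_j)/\pi.
 \]
 So with probability at least $1/2$ there is no mark during $[0,T_{r_k}]$. On that event $Z_{T_{r_k}}\in\Omega$, where $h>0$. Choose $\epsilon>0$ so that $\{0<h<\epsilon\}$ occupies at most a quarter of $\partial\DD_{r_k}$. Since $Z_{T_{r_k}}$ is uniform, \eqref{eq: FK} gives $\bar h(r_l)\geq\epsilon/4$ for all $l>k$. This completes the proof of (i).

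 \step{Step 3: Finite genus.}
 Every divergent sequence has a subsequence along which $z\rightarrow0$ in some boundary chart. To see this, pass to a subsequence in a planar end $E$. By Koebe's theorem \cite[Chapter III]{Ahlfors-Sario}, $E$ is conformally a domain in the Riemann sphere, and a further subsequence converges to a point $\zeta\notin E$ of the sphere. Jordan curves parallel to the components of $\partial E\subset M$ separate $\zeta$ from collars of these components. So the part of $E$ in a small disc around $\zeta$ is a boundary chart. The first assertion of (ii) now follows from (i) and \eqref{eq: Azencott}.

 Let $g$ be Feller, let $\tg$ satisfy \eqref{eq: QI}, and let $z$ be a boundary chart for $g$. The Beltrami coefficient of $\tg$ on $\Omega$ has supremum norm less than one. Extend it by zero to $\DD$. The measurable Riemann mapping theorem gives a $\Lambda$-quasiconformal homeomorphism $\varphi$ of $\DD$ with this coefficient and with $\varphi(0)=0$. Mori's theorem gives $|\varphi(z)|\leq16|z|^{1/\Lambda}$. See \cite[Chapters III and V]{Ahlfors} for both results.

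 Then $\varphi\circ z$ is a boundary chart for $\tg$. Let $\tilde\gamma$ be the function $\gamma$ of this chart. If $v$ is a test function for $\tilde\gamma(16r^{1/\Lambda})$, then $v\circ\varphi$ is a test function for $\gamma(r)$. Its Dirichlet integral is at most $\Lambda$ times that of $v$, and $\mu\leq\Lambda\tilde\mu$. Hence, for small $r$,
 \[
  \gamma(r)\leq\Lambda\,\tilde\gamma(16r^{1/\Lambda}).
 \]
 So \eqref{eq: W} passes from $\gamma$ to $\tilde\gamma$. By (i), the function $h_K$ of $\tg$ tends to zero as $z\rightarrow0$. It therefore tends to zero along a subsequence of every divergent sequence, and $\tg$ is Feller.
\end{proof}

\subsection{Lower bounds on the Ricci curvature}

For Theorem \ref{thm: curvature}(i) we add up the times needed to cross successive annuli, as Hsu does in \cite{Hsu}. Laplacian comparison is not available for $\tg$. We use instead the following mean value inequality, which comes from Saloff-Coste's local Sobolev inequality and Moser iteration \cite[Sections 3 and 5]{Saloff-Coste}, combined with volume comparison. Balls and volumes refer to $g$. Let $g$ be complete with $\Ric_g\geq-k^2$ on $B(x,8R)$, and let $\tg$ satisfy \eqref{eq: QI}. Then every nonnegative $\tg$-subharmonic function $w$ on $B(x,R)$ satisfies
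\begin{equation}\label{eq: mean value}
 w(x)^2\leq\frac{e^{C(1+kR)}}{\mu(B(x,R))}\int_{B(x,R/2)}w^2\,d\mu, \qquad C=C(n,\Lambda).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm: curvature}(i)]
 Constants depend only on $n$ and $\Lambda$. Let $d(o,x)=2R\geq2$ and $k=\kappa(10R)$. Let $\sigma$ be the exit time of the Brownian motion of $\tg$ from $B(x,R)$. For $\lambda\geq1$, the function $w(y)=\E_y[e^{-\lambda^2\sigma}]\leq1$ solves $\Delta_{\tg}w=\lambda^2w$ in this ball. Integration by parts gives, for every Lipschitz cutoff $\chi$,
 \[
  \lambda^2\int\chi^2w^2\,d\tilde\mu\leq\int|\nabla\chi|_{\tg}^2\,w^2\,d\tilde\mu.
 \]
 So $\int_{B(x,s)}w^2d\tilde\mu$ is divided by at least $4$ each time $s$ decreases by $2\sqrt\Lambda/\lambda$. Together with \eqref{eq: mean value}, this gives $w(x)^2\leq e^{C(1+kR)-c\lambda R}$. Since $kR\geq1$, choosing $\lambda=C'k$ with $C'$ large yields $w(x)\leq e^{-kR}$. By Jensen's inequality,
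 \[
  \E_x[e^{-\sigma}]\leq w(x)^{1/\lambda^2}\leq\exp\big(-c'R/\kappa(10R)\big).
 \]
 Let $K=\overline{B(o,1)}$, and let $S(R)$ be the supremum of the function $h_K$ of $\tg$ outside $B(o,R)$. The strong Markov property gives $S(2R)\leq\exp(-c'R/\kappa(10R))\,S(R)$. The hypothesis implies $\sum_j2^j/\kappa(10\cdot2^j)=\infty$, so $S(R)\rightarrow0$.
\end{proof}

For part (ii) we generalize \eqref{eq: example}. Let $\psi:\R\rightarrow\R$ be smooth, odd and nondecreasing, with
\begin{equation}\label{eq: psi}
 |\psi(v)|\leq|v| \qquad\text{and}\qquad \int^\infty\frac{ds}{s\,\psi(s^2)}<\infty.
\end{equation}
Put $V(x,y)=\int_0^{x^2-y^2}\psi(v)\,dv$. On $\R^2\times\mathbb T^{n-2}$ define the complete metric
\[
 g=dr^2+r^2d\alpha^2+e^{-2V}d\theta_1^2+d\theta_2^2+\dots+d\theta_{n-2}^2.
\]
Let $\tg$ be obtained by multiplying the term $r^2d\alpha^2$ by a smooth function of $r$ with values in $[1,4]$, equal to $1$ near $0$ and to $4$ for $r\geq1$. The example in the Introduction has $\psi(v)=v$.

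\begin{lem}\label{lem: ridge}
 Under \eqref{eq: psi}, $g$ is Feller and $\tg$ is not.
\end{lem}

\begin{proof}
 For $g$, the planar part of Brownian motion has generator $\Delta-\nabla V\cdot\nabla$. It does not explode, because $\partial_rV\geq0$. The functions $u=2xy$ and $v=x^2-y^2$ are harmonic in the plane, with orthogonal gradients of squared length $4\sqrt{u^2+v^2}$. Change time by $ds=4\sqrt{u^2+v^2}\,dt$. Then $u$ and $v$ become independent diffusions,
 \[
  du=\sqrt2\,dB^1_s, \qquad dv=-\psi(v)\,ds+\sqrt2\,dB^2_s.
 \]
 Let $K=\{|u|\leq1,\ |v|\leq1\}$, and let $s_0<\infty$ be the first $s$ with $|v_s|\leq1$. Since $\psi$ grows at most linearly, $s_0\rightarrow\infty$ in probability as $|v_0|\rightarrow\infty$. Given $s_0$, the variable $u_{s_0}$ is normal with mean $u_0$ and variance $2s_0$. Hence $L:=|u_{s_0}|\rightarrow\infty$ in probability as the starting point tends to infinity.

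 After $s_0$, the process $(u_s-u_{s_0})^2+v_s^2-4s$ is a local supermartingale. So, with conditional probability $1-O(L^{-1/2})$, we have $(u_s-u_{s_0})^2+v_s^2\leq L^2/4$ throughout $[s_0,s_0+L^{3/2}]$. For large $L$ the path then avoids $K$ during this interval, which lasts at least $\sqrt L/8$ in the original time. Thus $\tau_K\rightarrow\infty$ in probability, and $g$ is Feller.

 For $\tg$, the functions $\xi_1=r\cos2\alpha$ and $\xi_2=r\sin2\alpha$ are Euclidean coordinates on the sector $\{r>1,\ |\alpha|<\pi/4\}$. There $v=r\xi_1$, and the planar generator is
 \[
  \mathcal L=\partial_1^2+\partial_2^2-\psi(r\xi_1)\Big(\Big(r+\frac{\xi_1^2}r\Big)\partial_1+\frac{\xi_1\xi_2}r\,\partial_2\Big).
 \]
 By \eqref{eq: psi} we can fix $R>1$ such that the increasing concave function
 \[
  G(\xi_1)=\int_R^{\xi_1}\frac{ds}{s\,\psi(s^2)}
 \]
 is at most $1/4$. On the half-strip $\{\xi_1>R,\ |\xi_2|<1\}$ we have $\mathcal LG\leq-2$ and $\mathcal L(\xi_2^2)\leq2$. Hence $\mathcal L(\xi_2^2+2G)\leq-2$. There is no explosion inside the half-strip, since the drift of $\xi_1$ is negative. Start at a point of the half-strip with $\xi_2=0$, and let $\sigma$ be the exit time. It\^o's formula and Fatou's lemma give
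 \[
  \prob(\text{exit through }|\xi_2|=1)+2\,\E[\sigma]\leq1/2.
 \]
 So with probability at least $1/2$ the path reaches $\{\xi_1=R,\ |\xi_2|\leq1\}$ before time $1/2$, however far away it starts. By \eqref{eq: Azencott}, $\tg$ is not Feller.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: curvature}(ii)]
 Let $\psi_0(v)=\min\{\kappa(\sqrt v)/\sqrt v,\ \sqrt v\}$ for $v\geq1$, and $\psi_0(v)=0$ for $v<1$. This function is nondecreasing. Take a smooth probability density $\chi$ supported in $(0,1)$ and a number $\epsilon\in(0,1)$. Put $\psi=\epsilon\,\psi_0*\chi$ on $[0,\infty)$, and extend it to an odd function. For $v\geq0$,
 \[
  \epsilon\,\psi_0(v-1)\leq\psi(v)\leq\epsilon\,\psi_0(v), \qquad 0\leq\psi'(v)\leq C\epsilon\,\psi_0(v).
 \]
 For $s\geq2$ we get $\psi(s^2)\geq\epsilon\,\psi_0(s^2/4)$, hence
 \[
  \frac{\epsilon}{s\,\psi(s^2)}\leq\frac1{2\kappa(s/2)}+\frac2{s^2}.
 \]
 So \eqref{eq: psi} holds, and Lemma \ref{lem: ridge} applies.

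 It remains to check \eqref{H3}. The Ricci curvature of the warped product $g$ is bounded in absolute value by $C(|\nabla V|^2+|\nabla^2V|)$. For $r\leq1$, $V$ vanishes. For $r\geq1$ we have $|x^2-y^2|\leq r^2$ and $\kappa(r)\geq r$, so that
 \[
  |\nabla V|\leq2\epsilon\,\kappa(r), \qquad |\nabla^2V|\leq C\epsilon\,r\kappa(r)\leq C\epsilon\,\kappa(r)^2.
 \]
 If $o$ lies over the origin, then $r\leq d(o,\cdot)$. Therefore \eqref{H3} holds when $\epsilon$ is small.
\end{proof}

\end{document}
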